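\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact Theory of the Spin-Diffusion Contribution to Nuclear Spin-Lattice Relaxation in a Heisenberg Layer with Fluctuating Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sokol, Gagliano, and Bacci calculated the nuclear relaxation rate of La$_2$CuO$_4$ by adding a spin-diffusion logarithm, with estimated limits, to the rate of an $L\times L$ cluster. We prove a sharp form of this decomposition for the square-lattice $S=1/2$ Heisenberg model at infinite temperature, with exchange noise of any nonzero strength. The error vanishes as a power law. The lower limit of the logarithm is not $L$ but $\kappa L$, where $\kappa=\sqrt{\pi}\,e^{\gamma_E}/\Gamma(1/4)^2\simeq0.2402$ for all couplings. We also prove that an interlayer exchange $J'$ cuts off the logarithm at a length $J/J'$, up to logarithmic factors, rather than $(J/J')^{1/2}$, and that static exchange disorder does not cut it off at all. The noiseless and finite-temperature problems are not settled here.
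\end{abstract}

\maketitle

Well above its N\'eel temperature, La$_2$CuO$_4$ consists of nearly independent $S=1/2$ Heisenberg layers with $J\simeq1500$~K. Imai {\em et al.}\ \cite{Imai} measured its copper relaxation rate $1/T_1$ up to 900~K. Sokol, Gagliano, and Bacci \cite{SGB} accounted for the data by diagonalizing a periodic $L\times L$ cluster with $L=4$, omitting the $q=0$ term, and adding spin diffusion separately. For $T\gg J$ and unit lattice spacing, their prescription is
\begin{equation}
\frac1{T_1}\approx\left(\frac1{T_1}\right)_{L}+\frac{A^2(0)}{4\pi D}\log\frac{L_s}{L_{f.s.}},
\label{old}
\end{equation}
where $A(q)$ is the hyperfine form factor and $D$ the diffusion constant. They assumed diffusion and set $L_{f.s.}=L$. They estimated the cutoff due to interlayer exchange as $(J/J')^{1/2}$, and adopted for $L_s$ the shorter distance between oxygen defects.

Later Monte Carlo work \cite{SS} reached $64\times64$ sites, but relied on numerical analytic continuation and did not isolate the logarithm. Phenomenological treatments cut the logarithm off at the nuclear frequency \cite{Larionov}. Even the finiteness of $D$ has been debated. Nonabelian hydrodynamics predicts normal diffusion \cite{Glorioso}, while a self-consistent approximation gives an anomaly in dimensions $d\le2$ \cite{TK}. A Heisenberg model with fluctuating exchange was introduced as a test of such questions in Ref.~\cite{DeNardis}, and its one-dimensional version was treated perturbatively at strong noise in Ref.~\cite{Claeys}. The closest rigorous results with power-law errors concern reversible classical exclusion processes \cite{FGW,GuYang}.

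The aim of this work is to replace Eq.~(\ref{old}) by a proved formula, including both limits of the logarithm, for the fluctuating-exchange model on the square lattice. The noise conserves the total spin and may be arbitrarily weak. We make no expansion in the exchange and no decoupling of correlation functions.

Each bond $b=(x,y)$ carries the interaction $[J+\xi_b(t)]\,{\bf S}_x\cdot{\bf S}_y$. The $\xi_b$ are independent Gaussian noises with $\langle\xi_b(t)\xi_b(t')\rangle=4\gamma\,\delta(t-t')$ and $\gamma>0$. To represent forces that do not conserve spin, every spin is also depolarized at a rate $\nu>0$. All bounds below are uniform as $\nu\to0$.

We use the scalar product $\langle g,f\rangle={\rm Tr}\,g^\dagger f/{\rm Tr}\,1$ and expand operators as $f=\sum_sf(s)\,s$ in orthonormal products $s$ of Pauli matrices, called strings. Let $n$ count the sites occupied by a string. With $P_b$ the permutation of the two spins of $b$, define
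\[
d_bf=\tfrac12[P_b,f],\qquad Q_bf=d_b^2f=\tfrac12(f-P_bfP_b).
\]
Then $d_b$ is self-adjoint, $Q_b$ is an orthogonal projector, and $d_b=Q_bd_bQ_b$. The noise-averaged equation of motion \cite{Claeys} can therefore be written as
\begin{equation}
\partial_tf=-(K+\nu n)f,\qquad K=\sum_bQ_b\,(2\gamma-iJd_b)\,Q_b .
\label{K}
\end{equation}
The operator $Q_b$ preserves $n$. The operator $d_b$ splits one Pauli matrix on $b$ into two, $d_b\sigma^a_x=-d_b\sigma^a_y=\frac i2(\sigma_x\times\sigma_y)^a$, or merges two into one. Put $B(g,f)=\langle g,Kf\rangle$ and $E(f)=\sum_b\|Q_bf\|^2$. Equation~(\ref{K}) gives
\begin{equation}
{\rm Re}\,B(f,f)=2\gamma E(f),\qquad |B(g,f)|\le M\sqrt{E(g)E(f)},\qquad M^2=4\gamma^2+J^2 .
\label{sector}
\end{equation}
This is a sector condition in the sense of Varadhan \cite{Varadhan}.

The copper form factor is $A(q)=A_{xy}+2B_{hf}(\cos q_1+\cos q_2)$, where $A_{xy}$ and $B_{hf}$ are the local and transferred couplings \cite{SGB}. Let $A_x$ be its Fourier coefficients and $h=\sum_xA_x\sigma^z_x$. The golden-rule rate at nuclear frequency $\omega$ is
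\begin{equation}
\frac1{T_1}=\frac12{\rm Re}\,\langle h,(K+\nu n-i\omega)^{-1}h\rangle
=\frac12{\rm Re}\int\frac{d^2q}{(2\pi)^2}A^2(q)\,G(q).
\label{rate}
\end{equation}
Here $G(q)$ is the diagonal element, per site, of the same inverse in $\sigma_q=\sum_xe^{iq\cdot x}\sigma^z_x$. Since $E(f)\le4\langle f,nf\rangle$, the form of $K+\nu n-i\omega$ is bounded and coercive on the domain of $n^{1/2}$, and this defines the inverse on the infinite lattice. On the periodic cluster we set $\nu=\omega=0$, call the corresponding element $G_L(q)$, and define
\[
\left(\frac1{T_1}\right)_L=\frac1{2L^2}\,{\rm Re}\sum_{q\ne0}A^2(q)\,G_L(q).
\]

Write $z=\nu-i\omega$. Our main result is the following. {\em For every $J$ and every $\gamma>0$ there are $\eta>0$ and $D$, with $\gamma\le D\le\gamma+J^2/4\gamma$, such that for all $L\ge3$ and $|z|\le1/2$}
\begin{equation}
\frac1{T_1}=\left(\frac1{T_1}\right)_L+\frac{A^2(0)}{4\pi D}\log\frac{L_s}{\kappa L}+O\!\left(L^{-\eta}+L_s^{-\eta}\right),
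\label{main}
\end{equation}
{\em where}
\[
L_s=\sqrt{\frac D{|\nu-i\omega|}},\qquad
\kappa=\frac{\sqrt\pi\,e^{\gamma_E}}{\Gamma(1/4)^2}\simeq0.2402 ,
\]
and $\gamma_E$ is Euler's constant. Below, $C$, $c$, and $\eta$ are positive constants that depend only on $J$, $\gamma$, and $A$, and may change from line to line.

We begin with the memory function \cite{Mori}. Since $K$ commutes with spin rotations, we keep only operators that transform as the $z$ component of a vector. At wave vector $q$, translating $s$ by $x$ multiplies $f(s)$ by $e^{iq\cdot x}$. Norms and forms are then taken per site, so that on the infinite lattice they are sums over translation classes of strings. Call $f$ {\em multispin} if it contains only strings with $n\ge2$, and {\em finite} if it contains finitely many classes. With $p_\mu=2\sin(q_\mu/2)$,
\[
K\sigma_q=\gamma p^2\sigma_q-i\,p\cdot j,\qquad
j_\mu=\frac J2\sum_xe^{iq\cdot(x+e_\mu/2)}(\sigma_x\times\sigma_{x+e_\mu})^z ,
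\]
and $K^\dagger\sigma_q=\gamma p^2\sigma_q+i\,p\cdot j$. Let ${\cal K}$ be $K+\nu n-i\omega$ projected onto multispin operators. Eliminating these gives the exact relation
\begin{equation}
G(q)^{-1}=z+\gamma p^2+p\cdot\Theta p,\qquad
\Theta_{\mu\mu'}=\langle j_\mu,{\cal K}^{-1}j_{\mu'}\rangle .
\label{Mori}
\end{equation}
The same relation holds on the cluster, with $z=0$ and a matrix $\Theta_L$.

Let $\|a\|_-$ be the supremum of $|\langle g,a\rangle|/\sqrt{E(g)}$ over finite multispin $g$. For $v={\cal K}^{-1}a'$ we have $2\gamma E(v)\le{\rm Re}\langle v,a'\rangle\le\|a'\|_-\sqrt{E(v)}$. Hence
\begin{equation}
|\langle a,{\cal K}^{-1}a'\rangle|\le\frac{\|a\|_-\|a'\|_-}{2\gamma}.
\label{dual}
\end{equation}
The operator $(\sigma_x\times\sigma_y)^z$ has norm $\sqrt2$ and is fixed by $Q_b$, so $\|p\cdot j\|_-^2\le J^2p^2/2$. Thus ${\rm Re}\,p\cdot\Theta p\ge0$ and $|p\cdot\Theta p|\le J^2p^2/4\gamma$. Considering in turn the real part and the modulus of Eq.~(\ref{Mori}), we get
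\begin{equation}
|G(q)^{-1}|\ge c\,(|z|+p^2).
\label{lower}
\end{equation}

To control the short-wavelength contribution, we must show that strings too large for the cluster have little effect on $\Theta$. For a string with sites $x_1,\dots,x_n$ and center $\bar x=n^{-1}\sum_ix_i$, define its size by
\[
U(s)=I+4n,\qquad I=\sum_i|x_i-\bar x|^2 .
\]
Its diameter is at most $\sqrt{2U}$. A splitting adds a site $y$ next to an occupied one and increases $I$ by $\frac n{n+1}|y-\bar x|^2\le2I+2$. It therefore multiplies $U$ by a factor between 1 and 3.

A {\em hop} $s\to s'$ moves one Pauli matrix from $x_i$ to an empty neighbor $x_i+e$. It changes $U$ by
\[
\Delta U=2e\cdot(x_i-\bar x)+1-1/n .
\]
The sum of $2e\cdot(x_i-\bar x)+1$ over all $4n$ pairs $(i,e)$ is $4n$. Blocked hops occur in opposite pairs whose contributions to this sum cancel. Summing over the allowed hops only, we therefore find
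\[
\sum\Delta U\ge4(n-1),\qquad \sum(\Delta U)^2\le8I+4n\le8U .
\]
The ratio $t=\Delta U/U$ obeys $|t|\le1/(2\sqrt n)+1/(4n)$. This is less than $1/2$ for $n\ge2$ and less than $0.4$ for $n\ge3$. In the first range $|\log(1+t)|\le2|t|$, and in the second $\log(1+t)\ge t-\frac34t^2$. Consequently,
\begin{equation}
\sum(\Delta\log U)^2\le\frac{32}U\quad(n\ge2),\qquad
\sum\Delta\log U\ge\frac2U\quad(n\ge3).
\label{hops}
\end{equation}

We now prove a Hardy inequality whose constant does not depend on $n$ or $q$ (see Ref.~\cite{Hardy} for continuum analogs). For every finite multispin $f$,
\begin{equation}
X\equiv\sum_s\frac{|f(s)|^2}{U(s)}\le32\,E(f).
\label{Hardy}
\end{equation}
Both sides are additive in $n$, and $\sum_{s\to s'}|f(s)-f(s')|^2\le4E(f)$. For $n\ge3$, use Eq.~(\ref{hops}), pair each hop with its reverse, and apply the Schwarz inequality:
\[
2X\le\frac12\sum_{s\to s'}\left(|f(s)|^2-|f(s')|^2\right)\Delta\log U\le\sqrt{4E(f)}\,\sqrt{32X}.
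\]
This is Eq.~(\ref{Hardy}).

For $n=2$ we use rotational symmetry. The only strings present are $\sigma^1_x\sigma^2_y$, and their coefficients satisfy $f(x,y)=-f(y,x)$. Let $r=y-x$ lie on the square ring $\max_\mu|r_\mu|=k$, which has $8k$ points. Go from $r$ to $-r$ along the ring in $4k$ unit steps. The steps add up to $-2r$, so some subset of them adds up to $-r$. Perform that subset by moving $y$ and the remaining steps by moving $x$. This sequence of hops takes $(x,y)$ to $(y,x)$.

Let $W_k$ be the sum of $|f(s)-f(s')|^2$ over classes of unoriented hops within the ring. The Schwarz inequality along the path gives $4|f(x,y)|^2\le4kW_k$. Since $U\ge k^2/2$, the ring contributes at most $16W_k$ to $X$. Finally $\sum_kW_k\le2E(f)$, which completes the proof of Eq.~(\ref{Hardy}).

By Eq.~(\ref{Hardy}), the completion of the finite multispin operators in the norm $\sqrt E$ is a space of functions $f(s)$ on which that inequality still holds. By Eq.~(\ref{sector}) and the Lax--Milgram theorem, this space contains a unique $u_\mu$ with $B(g,u_\mu)=\langle g,j_\mu\rangle$ for all $g$, and $E(u_\mu)\le C$. Define
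\[
\theta_{\mu\mu'}(q)=\langle j_\mu,u_{\mu'}\rangle .
\]
It obeys the bounds found above for $\Theta$. We drop the indices and show that $u$ is concentrated on small strings, using an exponential weight in the manner of Agmon \cite{Agmon}.

Take $R\ge9$ and $0<\alpha\le1$, and put $\psi=\log\min(U,R)$ and $g=e^{\alpha\psi}u$. Both $g$ and $e^{\alpha\psi}g$ belong to the space, because $\psi$ is constant outside finitely many classes. Fix a bond $b=(x,y)$ and the part of the string outside $b$. In this block let $\psi_x$, $\psi_y$, and $\psi_{xy}$ be the values of $\psi$ when only $x$, only $y$, or both sites are occupied, and label the components of $g$ in the same way. Since $Q_b$ annihilates the component with both sites empty,
\[
Q_be^{\pm\alpha(\psi-\psi_x)}g-Q_bg=
\left(e^{\pm\alpha(\psi_y-\psi_x)}-1\right)Q_bg_y+
\left(e^{\pm\alpha(\psi_{xy}-\psi_x)}-1\right)Q_bg_{xy}.
\]
Because $0\le\psi_{xy}-\psi_x\le\log3$, the norm of this is at most $C\alpha\,(|\psi_y-\psi_x|\,\|g_y\|+\|Q_bg\|)$. By Eqs.~(\ref{hops}) and (\ref{Hardy}), the squares of these norms, summed over bonds and blocks, are at most $C\alpha^2E(g)$. The scalar factors $e^{\pm\alpha\psi_x}$ cancel between the two arguments of $B$, so
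\[
|B(e^{\alpha\psi}g,e^{-\alpha\psi}g)-B(g,g)|\le C_0\,\alpha M\,E(g),
\]
with a numerical constant $C_0$. Fix $\alpha$ so that $C_0\alpha M\le\gamma$. All strings of $j$ have $U=17/2$, and therefore
\[
\gamma E(g)\le|B(e^{\alpha\psi}g,u)|=|\langle e^{\alpha\psi}g,j\rangle|\le C\sqrt{E(g)} .
\]
Thus $E(g)\le C$ uniformly in $R$ and $q$. The operator $u_R=u-R^{-\alpha}g$ vanishes for $U\ge R$ and satisfies
\begin{equation}
E(u-u_R)\le CR^{-2\alpha},\qquad \|u_R\|^2\le CR .
\label{local}
\end{equation}
The second bound follows from Eq.~(\ref{Hardy}). Together with Eq.~(\ref{dual}), the first gives
\begin{equation}
|\langle j,{\cal K}^{-1}j\rangle-\theta|\le CR^{-\alpha}+C\,\|{\cal K}u_R-j\|_- .
\label{compare}
\end{equation}

From Eqs.~(\ref{local}) and (\ref{compare}) we derive three estimates, uniform over the Brillouin zone (with $q\ne0$ in the first):
\begin{equation}
|\Theta_L-\theta|\le CL^{-\eta},\qquad
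|\Theta-\theta|\le C|z|^\eta,\qquad
|\theta(q)-\theta(q')|\le C|q-q'|^\eta .
\label{Holder}
\end{equation}
All these matrices are bounded, so it suffices to consider large $L$, small $|z|$, and small $|q-q'|$.

For the first estimate take $R=L^2/1200$. Strings with $U\le L^2/100$ have diameter less than $L/7$, so they and their hops, splittings, and mergers are the same on the cluster as on the infinite lattice. In particular, $u_R$ is also a cluster operator. Let $\chi$ equal 1 for $U\le L^2/400$, vanish for $U\ge L^2/100$, and be linear in $\log U$ in between. For any multispin cluster operator $g$, the product $\chi g$ defines a finite operator on the infinite lattice. Equation~(\ref{hops}) gives
\[
E(\chi g)\le2E_L(g)+CL^{-2}\|g\|^2 ,
\]
where $E_L$ is the cluster form.

By the theorem of Caputo, Liggett, and Richthammer \cite{CLR}, the interchange process on a finite connected graph has the same spectral gap as the random walk on that graph. Hence $E_L(g)\ge2\sin^2(\pi/L)\|g\|^2$ whenever $g$ is orthogonal to all permutation-invariant operators, as it is for $q\ne0$. This shows that $G_L(q)$ exists and that $E(\chi g)\le CE_L(g)$. The residual ${\cal K}u_R-j$ contains only strings with $U\le3R$, where $\chi=1$. Therefore
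\[
|\langle g,{\cal K}u_R-j\rangle|=|B(\chi g,u_R-u)|\le CR^{-\alpha}\sqrt{E_L(g)},
\]
and Eq.~(\ref{compare}), applied on the cluster, gives the first estimate.

For the second, Eq.~(\ref{Hardy}) shows that $\|a\|_-\le\sqrt{32R}\,\|a\|$ if $a$ is supported on $U\le R$. Since $n\le R$ on $u_R$, it follows that $\|(\nu n-i\omega)u_R\|_-\le C|z|R^2$. The right side of Eq.~(\ref{compare}) is then at most $C(R^{-\alpha}+|z|R^2)$, and we take $R=|z|^{-1/3}$.

For the third, solve $B(g,v)=\langle g,j\rangle$ with both $g$ and $v$ restricted to $U<R$. Testing with $g=v-u_R$ gives $E(v-u_R)\le CR^{-2\alpha}$, so $\langle j,v\rangle$ differs from $\theta$ by $O(R^{-\alpha})$. Now remove the factor $e^{iq\cdot\bar x}$ from all coefficients. The finite-dimensional space and $j$ become independent of $q$, and the matrix elements of $K$ acquire phases $e^{iq\cdot\Delta\bar x}$. Each string is coupled to $O(R)$ others, with $|\Delta\bar x|\le C\sqrt R$, so the $q$ derivative of the matrix has norm $O(R^{3/2})$. The inverse matrix has norm $O(R)$ by Eqs.~(\ref{sector}) and (\ref{Hardy}). Hence
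\[
|\theta(q)-\theta(q')|\le C\left(R^{-\alpha}+R^{7/2}|q-q'|\right),
\]
and $R=|q-q'|^{-1/4}$ completes the proof of Eq.~(\ref{Holder}).

We can now evaluate the $q\to0$ contribution. At $q=0$, both $K$ and $j$ are real in the string basis, and square symmetry makes $\theta(0)$ a real multiple of the unit matrix. We define
\[
D=\gamma+\theta_{11}(0),
\]
which lies between $\gamma$ and $\gamma+J^2/4\gamma$. Put $\lambda(q)=\gamma p^2+p\cdot\theta(q)p=Dp^2[1+O(|q|^\eta)]$, with $\eta\le1$. The function $z+\lambda$ also obeys Eq.~(\ref{lower}). By Eq.~(\ref{Holder}), replacing $G$ by $1/(z+\lambda)$ changes $1/T_1$ by $O(|z|^\eta\log|z|^{-1})$. Replacing $G_L$ by $1/\lambda$ changes $(1/T_1)_L$ by $O(L^{-\eta}\log L)$.

Next subtract the diffusion pole:
\[
\Phi_z(q)=\frac{A^2(q)}{z+\lambda(q)}-\frac{A^2(0)}{z+Dp^2}.
\]
We have $|\Phi_z-\Phi_0|\le C|q|^{\eta-2}|z|/(|z|+q^2)$, whose integral is $O(|z|^{\eta/2})$. The function $p^2\Phi_0$ is H\"older continuous and vanishes at $q=0$. Thus $\Phi_0$ varies by at most $CL^{-\eta}/q^2$ over the cell of side $2\pi/L$ around a cluster wave vector $q\ne0$, and its integral over the central cell is $O(L^{-\eta})$. The cluster sum of $\Phi_0$ therefore cancels the integral of $\Phi_z$, up to power-law errors. After decreasing $\eta$ to absorb the logarithms, we obtain
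\begin{equation}
\frac1{T_1}-\left(\frac1{T_1}\right)_L=\frac{A^2(0)}{2D}\left[{\rm Re}\int\frac{d^2q}{(2\pi)^2}\frac1{z/D+p^2}-\frac1{L^2}\sum_{q\ne0}\frac1{p^2}\right]+O(L^{-\eta}+|z|^\eta).
\label{difference}
\end{equation}

The two remaining terms are classical lattice Green functions \cite{Montroll}. The integral is $(4\pi)^{-1}\log(32D/z)+O(|z|\log|z|^{-1})$, and
\begin{equation}
\frac1{L^2}\sum_{q\ne0}\frac1{p^2}=\frac1{2\pi}\log\left(\sqrt{32}\,\kappa L\right)+O(L^{-1}).
\label{sum}
\end{equation}
To check the constant, average over $q_2$ at fixed $q_1\ne0$. The result is $\coth(L\phi/2)/(2\sinh\phi)$, where $\sinh(\phi/2)=|\sin(q_1/2)|$. With $\coth$ replaced by 1, the average over $q_1$ gives $(2\pi)^{-1}\log(\sqrt2\,e^{\gamma_E}L/\pi)$. The remainder, together with the row $q_1=0$, gives
\[
\frac1{12}-\frac1\pi\sum_{k\ge1}\log\left(1-e^{-2\pi k}\right)=-\frac1\pi\log\frac{\Gamma(1/4)}{2\pi^{3/4}},
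\]
by the value of the Dedekind function at $i$. These two terms add up to Eq.~(\ref{sum}). Substitution in Eq.~(\ref{difference}) proves Eq.~(\ref{main}). The constant $\kappa$ plays the role of the Madelung constant in finite-size corrections to diffusion in liquids \cite{YehHummer}.

We next examine the two cutoffs proposed in Ref.~\cite{SGB}, starting with the third dimension. Stack the layers on a simple tetragonal lattice, and give each vertical bond the exchange $\epsilon[J+\xi_b(t)]$, so that $J'=\epsilon J$. For small $\epsilon$, put
\[
L_3=\frac1{\epsilon\sqrt{\log(1/\epsilon)}} .
\]
{\em There is a constant $c_1>0$ such that, for $L_s\le c_1L_3$, the rate of the stack obeys Eq.~(\ref{main}) with an additional error $O(L_s/L_3)$. For $L_s>c_1L_3$, it saturates at}
\begin{equation}
\frac1{T_1}=\frac{A^2(0)}{4\pi D}\log\frac1\epsilon+O\!\left(\log\log\frac1\epsilon\right).
\label{3D}
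\end{equation}
The leading term is twice that given by a cutoff $(J/J')^{1/2}$. A transverse diffusion rate roughly quadratic in $J'$ is also what golden-rule arguments suggest \cite{Pastawski}.

For the proof, note that Eqs.~(\ref{dual}) and (\ref{compare}) remain valid with $E=E_\parallel+\epsilon^2E_\perp$, where the two terms collect the horizontal and the vertical bonds. Equation~(\ref{rate}) acquires an average over $q_3$, and Eq.~(\ref{Mori}) becomes
\[
G^{-1}=z+\gamma(p^2+\epsilon^2p_3^2)+\langle v,{\cal K}^{-1}v\rangle,\qquad v=p\cdot j+\epsilon p_3j_3,
\]
where $p$ is still the in-plane vector. Compute $U$ from in-plane coordinates. Blocked hops still pair up within a layer, so Eq.~(\ref{Hardy}) holds with $E_\parallel$ for all strings with $n\ge3$, as well as for single-layer strings with $n=2$. Horizontal bonds do not mix single-layer and multilayer strings, so the earlier bounds on the residual ${\cal K}u_R-j$ are unchanged.

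The vertical bonds add two terms to the residual. The noise term has $\|\cdot\|_-\le2\gamma\epsilon\sqrt{E_\perp(u_R)}\le C\epsilon R$. The exchange term always adds a site in a neighboring layer. It consists of strings with $n\ge3$ and $U\le3R$ and has norm at most $C\epsilon R^{3/2}$, so it has $\|\cdot\|_-\le C\epsilon R^2$. With $R=(|z|+\epsilon)^{-1/3}$, the in-plane memory function is therefore $\theta+O((|z|+\epsilon)^\eta)$.

To bound $\|j_3\|_-$, let $\varphi(r)=|g(\sigma^1_0\sigma^2_r)|$ for $r_3\ge1$, and reflect it evenly in the plane $r_3=1$. Its lattice Dirichlet energy, with vertical weights $\epsilon^2$, is at most $CE(g)$. The Schwarz inequality in Fourier space gives
\[
|\langle g,j_3\rangle|^2\le J^2\varphi(e_3)^2\le CE(g)\int\frac{d^3q}{p^2+\epsilon^2p_3^2}\le CE(g)\log\frac1\epsilon .
\]
Hence $\|\epsilon j_3\|_-\le C/L_3$, and
\begin{equation}
G^{-1}=z+\lambda(q)+O\!\left(p^2(|z|+\epsilon)^\eta+|p|/L_3+1/L_3^2\right).
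\label{G3}
\end{equation}
Also ${\rm Re}\,G^{-1}\ge\gamma(p^2+\epsilon^2p_3^2)$. It follows that Eq.~(\ref{lower}) holds whenever $|z|+p^2\ge C_1/L_3^2$, for a sufficiently large $C_1$.

If $|z|\ge C_1/L_3^2$, this covers all $q$, and the error in Eq.~(\ref{G3}) changes $1/T_1$ by $O(L_s^{-\eta}+L_s/L_3)$. This is the first assertion, with $c_1^2=D/C_1$. Otherwise, the region $p^2\ge C_1/L_3^2$ contributes $[A^2(0)/4\pi D]\log L_3+O(1)$. In the remaining region $|G|\le1/[\gamma(p^2+\epsilon^2p_3^2)]$, whose integral is $O(\log\log\epsilon^{-1})$. This proves Eq.~(\ref{3D}).

Now consider disorder in a single layer. Replace $J$ by arbitrary static couplings with $|J_b|\le J_m$, and put $\Lambda=\log(1/|z|)$. {\em For every such configuration and $|z|\le1/2$,}
\begin{equation}
\frac1{T_1}\ge\frac{A^2(0)\,\Lambda}{8\pi(\gamma+J_m^2/4\gamma)}-C\sqrt\Lambda ,
\label{disorder}
\end{equation}
{\em where $C$ depends only on $J_m$, $\gamma$, and $A$.} The divergence as $z\to0$ thus survives at any density of defects.

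To prove this, use Eq.~(\ref{sector}) with $M^2=4\gamma^2+J_m^2$, without decomposing in $q$. Let $f=(K+\nu n-i\omega)^{-1}h$ and $F=\langle h,f\rangle$. The real and imaginary parts of $F$ give ${\rm Re}\,F\ge2\gamma E(f)$ and $|z|\|f\|^2+E(f)\le C|F|$. Put
\[
Y=\int\frac{d^2q}{(2\pi)^2}\frac{A^2(q)}{|z|+p^2}=\frac{A^2(0)}{4\pi}\Lambda+O(1).
\]
On one-spin operators, $E$ is the form of the multiplier $p^2/2$. The Schwarz inequality then gives $|F|^2\le2Y\,(|z|\|f\|^2+E(f))$, so that $|z|\|f\|^2\le C\Lambda$.

Test the equation for $f$ with the one-spin operator $g$ whose Fourier transform is $A(q)/(|z|+p^2)$. It satisfies $\langle g,h\rangle=Y$, $E(g)\le Y/2$, and $|z|\|g\|^2\le C$. Therefore
\[
Y=z\langle g,f\rangle+B(g,f)\le C\sqrt\Lambda+M\sqrt{YE(f)/2}.
\]
Since $1/T_1\ge\gamma E(f)$, Eq.~(\ref{disorder}) follows.

The application to La$_2$CuO$_4$ is conditional. Our proofs require $\gamma>0$ and $T=\infty$, the constants are not uniform as $\gamma\to0$, and we have not shown that the error is small at $L=4$. However, the passage from Eq.~(\ref{Holder}) to Eq.~(\ref{main}) uses only the continuity and positivity of the memory function. A smooth static susceptibility can be absorbed into $A^2(q)$. The same $\kappa$ therefore applies to any square-lattice paramagnet with these properties.

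If they are assumed at 900~K, the lower limit for the $4\times4$ cluster is $0.96$ lattice spacings instead of 4. For the values $L_s=10$--$20$ of Ref.~\cite{SGB}, the logarithm rises from $0.9$--$1.6$ to $2.3$--$3.0$. Moreover, Eq.~(\ref{disorder}) indicates that defects which only modify the exchange cannot produce such a short $L_s$.

The other estimates of Ref.~\cite{SGB} are $D\simeq3J$, $\omega\simeq1.5\times10^{-7}$~eV, and $J'/J\sim10^{-5}$. They give $\sqrt{D/\omega}\simeq1600$ and $L_3\sim3\times10^4$, so that for $\nu=0$ the nuclear frequency sets the cutoff and the logarithm is $7.4$. With the prefactor of $200$--$300$~s$^{-1}$ quoted there, diffusion would contribute $1500$--$2200$~s$^{-1}$, five to eight times the adopted value. A 10\% diffusion contribution would then require either a process that actually relaxes the total spin or a considerably larger $D$.

In summary, we have proved that the nuclear relaxation rate of the square-lattice Heisenberg model at infinite temperature, with any nonzero exchange noise, equals the cluster rate plus an explicit diffusion logarithm, up to power-law errors. The lower limit of the logarithm is $\kappa L\simeq0.2402L$ for all couplings. Interlayer exchange limits it only at a length $J/J'$, up to logarithmic factors, and static exchange disorder leaves it divergent. Proving Eq.~(\ref{Holder}) without noise, or at finite temperature, remains open.

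\end{document}
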